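\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Discretising level sets by bending the lattice]{Discretising level sets of planar Gaussian fields \\ by bending the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliaev and Muirhead showed that the signs of a smooth stationary planar Gaussian field on a lattice of mesh $\eps=o(s^{-1-\delta})$ determine, with high probability, the topology of a level set in a domain of size $s$. We give a short proof. Its only probabilistic input is a small ball estimate for the field and its gradient at one point. Its geometric input is that, where the gradient is nearly constant, each lattice edge can be bent so as to cross the level set at most once. The proof removes the $\delta$ and needs only $C^2$ sample paths. The same method gives the other three discretisation schemes of Beliaev and Muirhead.
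\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Psi$ be a stationary Gaussian field on $\R^2$, centred and of unit variance, with correlation kernel $\kappa$. Fix a level $\ell\in\R$ and write
\[ \varphi:=\Psi-\ell, \qquad \N:=\{x\in\R^2:\varphi(x)=0\}. \]
The components of $\N$ are its \emph{level lines}. Suppose that, in a domain of size $s$, we observe only the signs of $\varphi$ at the vertices of a lattice of mesh $\eps$. How small must $\eps$ be for these signs to reveal the topology of $\N$?

Beliaev and Muirhead \cite{BM} gave four answers, corresponding to four standards of accuracy. The central one is that $\eps=o(s^{-1-\delta})$ suffices to recover $\N$ up to a homeomorphism close to the identity. The purpose of this paper is to prove this by an elementary argument, which turns out to give the other three answers as well.

\subsection{Discretisation schemes for level sets}

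Mischaikow and Wanner \cite{MW} bounded the probability that a square grid gives the wrong homology for nodal domains, with explicit results for random Fourier series. For general stationary fields, Beffara and Gayet \cite{BG} obtained a scheme valid for $\eps=o(s^{-8-\delta})$, using a quantitative form of Bulinskaya's lemma due to Nazarov and Sodin \cite{NS}. The much better exponents in \cite{BM} come from Kac-Rice formulae for two and three crossings of nearby edges. These require expansions of nearly singular covariance matrices, and are supplemented by a count of critical points and, for the random plane wave, by an approximation of the nodal set by conics. We need none of these.

Our proof combines two existing ideas. The first is due to Plantinga and Vegter \cite{PV}. They showed that an implicit curve is meshed correctly by a subdivision into squares if, on each square, either the function has no zero or its gradient varies little in direction. Their isotopy first removes the short excursions of the curve across edges and then straightens it in each square; the topological part of \cite{BM} follows a similar plan. The second idea, found in \cite{NS,BG}, is that a random function and its gradient are rarely small together. Cucker, Erg\"ur and Tonelli-Cueto \cite{CET} have combined ideas of these two kinds to bound the average running time of the Plantinga--Vegter algorithm on random polynomials.

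What we add is a version of each idea that fits the present problem. The small ball estimate is made local, so that it loses nothing in the exponent. The removal of excursions is replaced by one explicit bend of each edge, which works on every lattice with strictly convex faces. For the plane wave we also use a discrete maximum principle on the hexagon.

\subsection{Main results}

We state the four schemes in the order of \cite{BM}. The principal one is Theorem~\ref{t:global}. Throughout, $C$ and $\eps_0$ denote positive constants that depend only on the law of $\Psi$, the level, the lattice and the domain $D$, and that may change from line to line.

\subsubsection{Conditions on the field}

\begin{assumption}\label{a:1}
The field $\Psi$ is almost surely $C^2$, and $\nabla\Psi(0)$ is non-degenerate.
\end{assumption}

In \cite{BM} it is assumed that $\kappa$ is $C^6$ at the origin and that $\kappa_{vv}(0)<0$ for all unit vectors $v$, where subscripts denote directional derivatives. This implies Assumption~\ref{a:1}, by Kolmogorov's theorem \cite[Appendix A]{NS} and the identity $\operatorname{Var}\Psi_v(0)=-\kappa_{vv}(0)$.

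\subsubsection{The lattice and the discretised level set}

Let $\Lat$ be a periodic lattice with straight edges, and let $d$ be the largest diameter of a face. Vertices, edges and faces are those of $\eps\Lat$, and faces are closed. The \emph{sign} of a vertex is the sign of $\varphi$ there. Draw the dual lattice by choosing an interior point of each face and joining it, by otherwise disjoint arcs in the face, to a chosen interior point of each of its edges. The \emph{discretised level set} $\N^\eps$ consists of the duals of those edges whose endpoints have opposite signs.

We take the faces to be \emph{strictly convex}, meaning that all their angles are less than $\pi$. An arbitrary periodic lattice is brought to this form by adding diagonals, which does not change the sample points, and $\N^\eps$ then refers to the enlarged lattice. General lattices are handled by the same addition of edges in \cite[Section 6]{BM}. Appendix~\ref{s:app} shows that, without some such convention, Theorems~\ref{t:local} and~\ref{t:global} are false for every rate $\eps\to0$.

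For a bounded domain $D$, let $P^\eps(D)$ be the largest union of faces that lies in $D$ and has connected interior. If $D$ is smooth, $s\ge1$ and $\eps\le\eps_0$, then $P=P^\eps(sD)$ contains every point of $sD$ at distance more than $d\eps$ from $\partial(sD)$. In particular,
\begin{equation}\label{e:count}
P \text{ has at most } Cs^2\eps^{-2} \text{ faces and edges, and } \partial P \text{ has at most } Cs\eps^{-1} \text{ edges.}
\end{equation}

Following \cite{BM}, two sets are \emph{$\eps$-homeomorphic in} a union of faces $P$ if some homeomorphism of $P$ fixes the vertices, carries the part of the first set in $P$ onto that of the second, and moves points of the first set by less than $3d\eps$. In a domain $D$ the term refers to $P=P^\eps(D)$. Our homeomorphisms will move every point by less than $2d\eps$.

\subsubsection{The local scale}

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{BM}}]\label{t:local}
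Let Assumption~\ref{a:1} hold and let $D$ be a bounded domain. For $s\ge1$ and $\eps\le\eps_0$,
\[ \Prob\big(\N \text{ and } \N^\eps \text{ are $\eps$-homeomorphic in every face contained in } sD\big)\ge 1-Cs^2\eps . \]
In particular, this probability tends to one if $\eps=o(s^{-2})$.
\end{theorem}

\subsubsection{The global scale}

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{BM}}]\label{t:global}
Let Assumption~\ref{a:1} hold and let $D$ be a smooth bounded domain. For $s\ge1$ and $\eps\le\eps_0$,
\[ \Prob\big(\N \text{ and } \N^\eps \text{ are $\eps$-homeomorphic in } sD\big)\ge 1-Cs^2\eps^2 . \]
In particular, this probability tends to one if $\eps=o(s^{-1})$.
\end{theorem}

The corresponding error bound in \cite{BM} is $C_\delta s^2\eps^{2-\delta}$.

\subsubsection{The random plane wave and visible ambiguities}

The \emph{random plane wave} has kernel $\kappa(x)=J_0(k|x|)$, where $k>0$. It is smooth and solves $\Delta\Psi+k^2\Psi=0$. Take $\ell=0$ and let $\Lat$ be a regular hexagonal lattice.

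A face is of \emph{Type 1} if the sign changes more than twice around it. Two adjacent faces form a \emph{Type 2} pair if the endpoints of their common edge have the same sign and each of the two faces has a vertex of the other sign. A face is \emph{ambiguous} if it is of Type 1 or belongs to a Type 2 pair. A \emph{resolution} of $\N^\eps$ is a set that agrees with $\N^\eps$ on the unambiguous faces and, in each connected cluster of ambiguous faces, consists of disjoint simple curves: arcs pairing the points of $\N^\eps$ on the boundary of the cluster, and possibly closed curves.

\begin{theorem}[{cf.\ \cite[Theorem 1.8]{BM}}]\label{t:rpw}
In this setting, let $D$ be a smooth bounded domain. For $s\ge1$ and $\eps\le\eps_0$,
\[ \Prob\big(\N \text{ is $\eps$-homeomorphic in $sD$ to a resolution of } \N^\eps\big)\ge 1-C(s\eps^2+s^2\eps^4). \]
In particular, this probability tends to one if $\eps=o(s^{-1/2})$.
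\end{theorem}

\subsubsection{The Nazarov--Sodin constant}

Let $n(D)$ and $n^\eps(D)$ be the numbers of components of $D\setminus\N$ and of $P^\eps(D)\setminus\N^\eps$ respectively.

\begin{theorem}[{cf.\ \cite[Theorem 1.13]{BM}}]\label{t:ns}
Let Assumption~\ref{a:1} hold and let $D$ be a smooth bounded domain. Suppose that $\E[n(sD)]/\mathrm{Area}(sD)\to c_{NS}<\infty$ as $s\to\infty$. If $\eps=\eps_s\to0$, then also $\E[n^\eps(sD)]/\mathrm{Area}(sD)\to c_{NS}$.
\end{theorem}

\begin{remark}
Two further items in \cite{BM} are not reproved here. One is the rate of convergence mentioned after their Theorem 1.13. The other is their application of the global scheme to Russo-Seymour-Welsh estimates. Theorem~\ref{t:global} can serve as the input to that application, although Rivera and Vanneuville \cite{RV} have since obtained a better decay exponent without quantitative discretisation.
\end{remark}

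\section{Overview of the proofs}\label{s:overview}

The discretisation is correct in a face if each edge is crossed at most once, the sign changes at most twice around the face, and no level line is closed inside it. Of these conditions the first fails most often, because a level line can graze an edge. We do not study such double crossings. We bend the edge away from the level line, and this is possible whenever the gradient is nearly constant.

For each face $f$ fix a point $x_f\in f$, and let $B_f$ be the closed ball of radius $2d\eps$ about $x_f$. Let $\eta=\eta(\Lat)\in(0,1)$ be the constant chosen in Lemma~\ref{l:bend}.
\begin{enumerate}
\item A face $f$ is \textbf{regular} if either $\varphi$ has no zero in $B_f$, or
\begin{equation}\label{e:reg}
|\nabla\varphi(y)-\nabla\varphi(x_f)|<\eta\,|\nabla\varphi(x_f)| \qquad\text{for all } y\in B_f .
\end{equation}
\item An edge $e$ is \textbf{regular} if either $\varphi$ or its derivative $\varphi_e$ in the direction of $e$ has no zero on $e$.
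\end{enumerate}
For the plane wave we use two more events. A \emph{spoke} of a hexagon is the closed segment from its centre to a vertex.
\begin{enumerate}\setcounter{enumi}{2}
\item An edge has a \textbf{triple crossing} if it contains at least three zeros of $\varphi$.
\item A face has a \textbf{hidden crossing} if its six vertices have the same sign but $\varphi$ vanishes somewhere on a spoke.
\end{enumerate}
Each bad event forces a few derivatives of $\varphi$ to be small at one fixed point, and its probability is bounded by the product of their sizes; see Table~\ref{tab}.

\begin{table}[ht]
\caption{The bad events}\label{tab}
\begin{tabular}{lll}
\toprule
Event & Sizes forced & Probability\\
\midrule
Irregular face & $\varphi=O(\eps^2)$, $\nabla\varphi=O(\eps)$ & $O(\eps^4)$\\
Irregular edge & $\varphi=O(\eps^2)$, $\varphi_e=O(\eps)$ & $O(\eps^3)$\\
Triple crossing & $\varphi=O(\eps^3)$, $\varphi_e=O(\eps^2)$, $\varphi_{ee}=O(\eps)$ & $O(\eps^6)$\\
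Hidden crossing & $\varphi=O(\eps^3)$, $\nabla\varphi=O(\eps^2)$ & $O(\eps^7)$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{s:gauss} proves the small ball estimate. Section~\ref{s:bend} is deterministic and constructs the homeomorphism. Section~\ref{s:proofs} completes the proofs. For Theorems~\ref{t:local} and~\ref{t:global} one needs only Lemmas~\ref{l:ball}, \ref{l:match} and~\ref{l:bend} and the first part of Proposition~\ref{p:bad}.

\section{A Gaussian estimate}\label{s:gauss}

By stationarity $\E[\Psi(0)\nabla\Psi(0)]=0$, so $(\Psi(0),\nabla\Psi(0))$ is non-degenerate under Assumption~\ref{a:1}. We recall Bulinskaya's lemma: a $C^1$ random map from $\R^m$ to $\R^{m+1}$ whose one-point densities are uniformly bounded almost surely omits any given value \cite[Proposition 6.11]{AW}. Apply it to $(\varphi,\nabla\varphi)$ on the plane and to $(\varphi,\varphi_e)$ along each edge. It follows that, almost surely,
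\begin{equation}\label{e:generic}
\nabla\varphi\ne0 \text{ on } \N, \text{ and } \N \text{ avoids the vertices and is transversal to the edges.}
\end{equation}
We assume \eqref{e:generic} from now on.

The following lemma allows the radius of a small ball to depend on a local norm of the field.

\begin{lemma}[Small ball estimate]\label{l:ball}
Suppose that $\Psi$ is almost surely $C^m$, and let $M$ be its $C^m$ norm on the closed unit ball about a point $x$. Let $\xi=(\xi_1,\dots,\xi_p)$ be a non-degenerate vector of derivatives of $\Psi$ at $x$, of orders between $0$ and $m$, and let $b\in\R^p$. There are $t_0,K>0$, independent of $x$, such that for all $t_1,\dots,t_p\in(0,t_0]$,
\[ \Prob\big(|\xi_i-b_i|\le t_iM \text{ for all } i\big)\le K\,t_1\cdots t_p . \]
\end{lemma}

\begin{proof}
Take $x=0$, by stationarity. By Fernique's theorem, $M$ has finite moments of all orders. Gaussian regression gives $\Psi=\tilde\Psi+\sum_i\xi_ia_i$, where $\tilde\Psi$ is independent of $\xi$ and the $a_i$ are linear combinations of the functions $y\mapsto\E[\xi_j\Psi(y)]$. These are $C^m$ by dominated convergence. So if $\tilde M$ is the corresponding norm of $\tilde\Psi$, then $|M-\tilde M|\le A\|\xi\|_\infty$ for a constant $A>0$. In particular $\tilde M$ has finite moments.

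Let $t_0:=1/(2A)$. On the event in the statement we have $M\le\tilde M+A\|b\|_\infty+M/2$, and hence $M\le M':=2\tilde M+2A\|b\|_\infty$. Since $M'$ is independent of $\xi$, the probability of the event is at most $\E\prod_i(2t_iM')$ times the maximum of the density of $\xi$.
\end{proof}

\section{Bending the lattice}\label{s:bend}

In this section $\varphi$ is any $C^1$ function satisfying \eqref{e:generic}, and $P$ is any finite union of faces. An edge of $P$ is \emph{interior} if both faces adjacent to it are in $P$.

\subsection{Clean faces}

For an edge $e=[a,b]$, let $R_e$ be the rhombus with one diagonal $e$ and the other of length $2\theta|e|$. Here $\theta=\theta(\Lat)\in(0,1)$ is fixed so that the rhombi have disjoint interiors and each $R_e$ lies in the union of the two faces adjacent to $e$.

To \emph{bend} $e$ is to replace it by the path $[a,c]\cup[c,b]$, where $c$ is an interior point of the other diagonal of $R_e$. This is achieved by the piecewise affine homeomorphism of $R_e$ that fixes $\partial R_e$ and sends the midpoint of $e$ to $c$. Bending any set of interior edges therefore defines a homeomorphism $\beta$ of $P$, which fixes the vertices and moves points by less than $d\eps$. In particular $\beta(f)\subseteq B_f$ for every face $f$.

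Given $\beta$, call an edge $e$ \emph{clean} if $\beta(e)$ either misses $\N$ or meets it in a single point, where it crosses $\N$ transversally. Call a face $f$ \emph{clean} if
\begin{enumerate}
\item[(i)] its edges are clean;
\item[(ii)] the sign changes at most twice around $f$; and
\item[(iii)] $\beta(f)$ contains no closed level line.
\end{enumerate}

\begin{lemma}[Matching on clean cells]\label{l:match}
There is a homeomorphism $h$ of $P$ that fixes the vertices, maps $\beta(f)$ onto $f$ for every face $f$, and satisfies $h(\N\cap P)\cap\sigma=\N^\eps\cap\sigma$ for every clean edge or face $\sigma$. It moves points by less than $2d\eps$.
\end{lemma}

\begin{proof}
If $e$ is clean, then $\beta(e)$ meets $\N$ exactly when its endpoints have opposite signs, that is, exactly when $e$ meets $\N^\eps$. So we can choose homeomorphisms $h:\beta(e)\to e$ that fix the endpoints and, on clean edges, send the point of $\N$ (if any) to the point of $\N^\eps$.

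If $f$ is clean, then $\N\cap\beta(f)$ is a compact one-dimensional manifold with zero or two boundary points and no closed component. It is therefore empty or a single crosscut, and the same alternative holds for $\N^\eps\cap f$. In the second case $h$ already matches the endpoints of the two crosscuts, and we extend it to a homeomorphism between them.

It remains to extend $h$ over finitely many Jordan domains, having defined it on their boundaries. This is possible by the Schoenflies theorem. The bound on the displacement follows from $h(\beta(f))=f$.
\end{proof}

\subsection{Regular faces can be made clean}

\begin{lemma}[Bending lemma]\label{l:bend}
If $\eta=\eta(\Lat)$ is small enough, then:
\begin{enumerate}
\item[(a)] a regular edge is clean if it is left straight;
\item[(b)] every edge of a regular face is clean if it is suitably bent or left straight;
\item[(c)] a regular face satisfies (ii) and (iii), whatever the bending.
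\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate, as are (b) and (c) for a face $f$ such that $\varphi$ has no zero in $B_f$. So suppose that \eqref{e:reg} holds, and let $u:=\nabla\varphi(x_f)/|\nabla\varphi(x_f)|$. By \eqref{e:reg}, for distinct $y,z\in B_f$,
\begin{equation}\label{e:mono}
\langle u,z-y\rangle\ge\eta|z-y| \quad\Longrightarrow\quad \varphi \text{ has positive derivative along } [y,z].
\end{equation}

(b) Take $\eta\le\theta/6$. Choose orthonormal coordinates in which the edge runs from $a=(-\lambda,0)$ to $b=(\lambda,0)$ and $u_2\ge0$. If $|u_1|\ge\eta$, the straight edge is clean by \eqref{e:mono}. Otherwise $u_2\ge1/2$. Put $c^\pm:=(0,\pm\theta\lambda)$. For $v\in\{a,b\}$,
\[ \langle u,c^+-v\rangle\ge\lambda(\theta/2-\eta)\ge2\lambda\eta\ge\eta|c^+-v| . \]
So $\varphi$ increases from each of $a,b$ to $c^+$. In the same way it decreases from each of $a,b$ to $c^-$.

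If both endpoints are negative, bend the edge through $c^-$; the resulting path has no zero. Otherwise bend it through $c^+$. Then $\varphi(c^+)>0$, a segment starting at a positive endpoint has no zero, and a segment starting at a negative endpoint has exactly one, which is transversal.

(c) A closed level line in $\beta(f)\subseteq B_f$ would surround a critical point, and by \eqref{e:reg} there is none in $B_f$. This gives (iii).

If (ii) fails, then $f$ has vertices $a_1,b_1,a_2,b_2$, in this cyclic order, with $\varphi(a_i)>0>\varphi(b_j)$ for all $i,j$. By strict convexity, the segments $[a_1,a_2]$ and $[b_1,b_2]$ are not parallel and cross at a point interior to both. A linear function that is at least as large at each $a_i$ as at each $b_j$ must then be constant on both segments, and hence zero. Therefore
\[ \min_{|w|=1}\ \max_{i,j}\ \frac{\langle w,b_j-a_i\rangle}{|b_j-a_i|}>0 . \]
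This quantity does not depend on $\eps$ and, by periodicity, takes finitely many values over all such quadruples. Choose $\eta$ below all of them. Then \eqref{e:mono} gives $\varphi(b_j)>\varphi(a_i)$ for some $i,j$, a contradiction.
\end{proof}

Call a face of $P$ \emph{good} if it is regular and those of its edges that lie in $\partial P$ are regular; otherwise call it \emph{bad}. Treat each interior edge that borders a regular face as in (b), using either face if there are two, and leave all other edges straight. Then every good face is clean. So Lemma~\ref{l:match} gives a homeomorphism $h$ of $P$ that fixes the vertices, moves points by less than $2d\eps$, and satisfies
\begin{equation}\label{e:h}
h(\N\cap P)\cap f=\N^\eps\cap f \qquad\text{for every good face } f .
\end{equation}

\subsection{Plane waves on a hexagon}

This subsection is used only for Theorem~\ref{t:rpw}. On a small scale a plane wave is close to a harmonic quadratic polynomial, and such polynomials obey a maximum principle on the spokes of a hexagon.

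\begin{lemma}[Hidden crossings]\label{l:hex}
Let $\Lat$ be a regular hexagonal lattice, let $\Delta\varphi+k^2\varphi=0$, and let $\eps\le\eps_0$. If a face with centre $x$ has a hidden crossing, then $|\varphi(x)|\le C\eps^3M$ and $|\nabla\varphi(x)|\le C\eps^2M$, where $M$ is the $C^3$ norm of $\varphi$ on the unit ball about $x$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb{C}$ and let $\omega:=e^{i\pi/3}$. Rescale and rotate the face so that its vertices are $\omega^j$, $j\in\mathbb{Z}/6\mathbb{Z}$, and let $F$ be $\varphi$ in these coordinates. We may assume that $F(\omega^j)>0$ for all $j$ and that $F(t)=0$ for some $t\in[0,1)$.

Let $q$ be the second-order Taylor polynomial of $F$ at $0$ minus $\frac14\Delta F(0)|z|^2$, so that $q$ is harmonic, and let $r:=F-q$. Then $r(0)=0$. By the Helmholtz equation, the Lipschitz constant $L$ of $r$ on the unit disc satisfies
\begin{equation}\label{e:L}
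L\le C\big(\eps^2|F(0)|+\eps^3M\big).
\end{equation}
Define the weights
\[ w_0:=\frac{2+3t+7t^2}{12},\qquad w_{\pm1}:=\frac{(1-t)(2+5t)}{12},\qquad w_{\pm2}=w_3:=\frac{(1-t)(2-t)}{12}. \]
They satisfy
\[ \sum_jw_j=1,\qquad \sum_jw_j\omega^j=w_0+w_1-w_2-w_3=t,\qquad \sum_jw_j\omega^{2j}=w_0-w_1-w_2+w_3=t^2 . \]
Since $q$ is the real part of a complex quadratic, $q(t)=\sum_jw_jq(\omega^j)$. Together with $F(t)=0$, this gives
\[ \sum_jw_jF(\omega^j)=\sum_jw_j\big(r(\omega^j)-r(t)\big)\le (1-t)L+2(1-w_0)L\le4(1-t)L . \]
Every $w_j$ is at least $(1-t)/12$, so $0<F(\omega^j)\le48L$ and $|q(\omega^j)|\le49L$ for all $j$. Finally,
\[ F(0)=q(0)=\frac16\sum_jq(\omega^j), \qquad \nabla F(0)=\nabla q(0)=\frac13\sum_jq(\omega^j)\,\omega^j . \]
Hence $|F(0)|+|\nabla F(0)|\le CL$. By \eqref{e:L} this sum is at most $C\eps^3M$ once $\eps$ is small, which is the claim in the rescaled coordinates.
\end{proof}

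\section{Proof of the main results}\label{s:proofs}

\subsection{Control of the bad events}

\begin{proposition}\label{p:bad}
Let $\eps\le\eps_0$, let $f$ be a face and let $e$ be an edge.
\begin{enumerate}
\item Under Assumption~\ref{a:1}, $f$ is irregular with probability at most $C\eps^4$, and $e$ is irregular with probability at most $C\eps^3$.
\item In the setting of Theorem~\ref{t:rpw}, $e$ has a triple crossing with probability at most $C\eps^6$, and $f$ has a hidden crossing with probability at most $C\eps^7$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $M$ be the $C^2$ norm of $\Psi$ on the unit ball about $x_f$. If $f$ is irregular, the failure of \eqref{e:reg} gives $|\nabla\varphi(x_f)|\le C\eps M$. Hence $|\nabla\varphi|\le C\eps M$ throughout $B_f$. As $\varphi$ has a zero in $B_f$, also $|\varphi(x_f)|\le C\eps^2M$. Lemma~\ref{l:ball}, applied to $\xi=(\Psi,\nabla\Psi)(x_f)$ and $b=(\ell,0,0)$, bounds the probability by $C\eps^2\cdot\eps\cdot\eps$.

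If $e$ is irregular, then in the same way $|\varphi_e(a)|\le C\eps M$ and $|\varphi(a)|\le C\eps^2M$ at an endpoint $a$, with $M$ now centred at $a$. Lemma~\ref{l:ball} gives the bound $C\eps^3$. The constant is uniform because the edges have finitely many directions.

(2) Now let $M$ be the $C^3$ norm. If $e$ has a triple crossing, then by Rolle's theorem each of $\varphi,\varphi_e,\varphi_{ee}$ vanishes somewhere on $e$. At an endpoint they are therefore bounded by $C\eps^3M$, $C\eps^2M$ and $C\eps M$ respectively. The vector $(\Psi,\Psi_e,\Psi_{ee})(0)$ is non-degenerate, because the spectral measure is uniform on a circle and no non-zero polynomial in one coordinate vanishes on a circle. So Lemma~\ref{l:ball} gives the bound $C\eps^6$. For hidden crossings, Lemmas~\ref{l:hex} and~\ref{l:ball} give $C\eps^3\cdot\eps^2\cdot\eps^2$.
\end{proof}

\subsection{The four schemes}

\begin{proof}[Proof of Theorem \ref{t:local}]
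There are at most $Cs^2\eps^{-2}$ faces and edges in $sD$. By Proposition~\ref{p:bad}, all of them are regular outside an event of probability $Cs^2\eps$. In that case every face is clean without any bending, by Lemma~\ref{l:bend}(a) and (c). Apply Lemma~\ref{l:match} to each face.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
Let $X$ be the number of bad faces of $P=P^\eps(sD)$. By \eqref{e:count} and Proposition~\ref{p:bad},
\begin{equation}\label{e:X}
\E X\le Cs^2\eps^{-2}\cdot\eps^4+Cs\eps^{-1}\cdot\eps^3\le Cs^2\eps^2 .
\end{equation}
So $X=0$ outside an event of probability $Cs^2\eps^2$. When $X=0$, the map $h$ in \eqref{e:h} is the required homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rpw}]
Let $P=P^\eps(sD)$. By \eqref{e:count} and Proposition~\ref{p:bad}, outside an event of probability $C(s\eps^2+s^2\eps^4)$, every edge of $\partial P$ is regular and $P$ has no triple or hidden crossing. Assume this. Take $\theta=\sqrt3/2$, so that the other diagonal of $R_e$ joins the centres of the two faces adjacent to $e$.

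By \eqref{e:generic}, a straight edge with at most one zero is clean, and this includes all edges of $\partial P$. Let $e$ be an interior edge with two zeros whose adjacent faces are not a Type 2 pair. Its endpoints have the same sign, so in one of these faces all six vertices have that sign. Hence $\varphi$ has no zero on the two spokes of this face that end on $e$. By continuity, if we bend $e$ through a point close enough to the centre of the face, then it misses $\N$. Do this for all such edges. The only edges that may now fail to be clean are the common edges of Type 2 pairs. So unambiguous faces satisfy (i) and (ii).

Condition (iii) holds for every face when $\eps$ is small. Indeed, if a closed nodal line bounded a domain $\Omega\subseteq B_f$, then Green's formula and Poincar\'e's inequality would give
\[ k^2\int_\Omega\varphi^2=\int_\Omega|\nabla\varphi|^2\ge (C\eps^2)^{-1}\int_\Omega\varphi^2>0 , \]
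which is impossible for small $\eps$.

By Lemma~\ref{l:match}, $h(\N\cap P)$ is a disjoint union of simple curves that agrees with $\N^\eps$ on $\partial P$ and on every unambiguous face of $P$. Extend it outside $P$ face by face: use $\N^\eps$ in each unambiguous face, and in each ambiguous face pair the points of $\N^\eps$ on its boundary by disjoint arcs. The result is a resolution of $\N^\eps$, and $h$ is the required homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ns}]
We show that $\E|n(sD)-n^\eps(sD)|=o(s^2)$. Let $P$, $X$ and $h$ be as in the proof of Theorem~\ref{t:global}. Let $\Lambda$ be the number of closed level lines in $sD$. Let $\Lambda^\eps$ be the number of components of $\N^\eps\cap P$ that meet neither $\partial P$ nor a bad face. These components are simple closed curves.

\emph{Reduction to closed curves.} In a connected open set, each of a family of disjoint simple closed curves adds exactly one complementary component, and each further arc adds at most one. Apart from the curves just counted, $\N\cap sD$ consists of at most $|\N\cap\partial(sD)|$ arcs. Likewise the rest of $\N^\eps\cap P$ splits into at most $CX+|\N\cap\partial P|$ arcs: the dual half-edges in bad faces, and arcs through good faces that end on a bad face or on $\partial P$. Therefore
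\[ |n(sD)-\Lambda|\le1+|\N\cap\partial(sD)|, \qquad |n^\eps(sD)-\Lambda^\eps|\le1+CX+|\N\cap\partial P| . \]
Rice's formula \cite[Theorem 3.2]{AW} gives $\E|\N\cap\Gamma|\le C\,\mathrm{length}(\Gamma)$ for every piecewise $C^1$ curve $\Gamma$. By \eqref{e:count} and \eqref{e:X}, both right-hand sides thus have expectation $o(s^2)$.

\emph{Comparison of closed curves.} By \eqref{e:h}, the map $h^{-1}$ sends the curves counted by $\Lambda^\eps$ to distinct curves counted by $\Lambda$. Conversely, let $\gamma$ be a closed level line in $sD$ at distance more than $1$ from $\partial(sD)$ and from all irregular faces. For small $\eps$, the curve $\gamma$ lies in $P$, and $h(\gamma)$ meets only good faces and avoids $\partial P$. So $h(\gamma)$ is counted by $\Lambda^\eps$. It follows that
\[ 0\le\Lambda-\Lambda^\eps\le\sum_QZ_Q\mathbf 1_{A_Q} . \]
Here $Q$ runs over the unit squares of $\mathbb{Z}^2$ that meet $sD$, the variable $Z_Q$ is the number of level lines meeting $Q$, and $A_Q$ is the event that $Q$ is within distance $1$ of $\partial(sD)$ or of an irregular face.

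The $Z_Q$ all have the law of one variable $Z$, which is integrable. Indeed, fix $s_0$ so large that $s_0D$ contains a square $Q$ and $\E[n(s_0D)]<\infty$, and note that $Z_Q\le n(s_0D)+|\N\cap\partial(s_0D)|$. At most $Cs$ squares lie within distance $1$ of $\partial(sD)$. For all others, $\Prob(A_Q)\le C\eps^{-2}\cdot\eps^4$ by Proposition~\ref{p:bad}. Hence, for every $T>0$,
\[ s^{-2}\,\E[\Lambda-\Lambda^\eps]\le C\big(s^{-1}\E Z+T\eps^2+\E[Z\mathbf 1_{\{Z>T\}}]\big). \]
Let $s\to\infty$ and then $T\to\infty$.
\end{proof}

\appendix

\section{A lattice with non-convex faces}\label{s:app}

We show that the convention on convexity cannot simply be dropped. Tile the plane by the translates, under $2\mathbb{Z}\times\mathbb{Z}$, of the chevron with vertices
\[ (0,0),\ (1,5),\ (2,0),\ (2,1),\ (1,6),\ (0,1), \]
and add no diagonals. Let $g:[0,2]\to\R$ have slope at most $1/2$ in absolute value, and choose an integer $j$ with $g(0)-3\le j<g(0)-2$. In the chevron shifted up by $j$, the two middle vertices lie above the graph of $g$ and the four outer vertices lie below it.

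Consequently, near any point where $\N$ has a horizontal tangent, and for all small $\eps$, there is a face around which the sign changes four times. In that face $\N^\eps$ has a point of degree four, so it is not locally homeomorphic to $\N$. Every closed level line has a horizontal tangent, and the random plane wave has a closed nodal line in a large fixed disc with positive probability \cite{NS}. So, with $D$ a disc about the origin, the probabilities in Theorems~\ref{t:local} and~\ref{t:global} stay bounded away from one for this lattice, however fast $\eps\to0$.

\end{document}
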